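# Nakamaye's theorem without nefness, in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkar proved that the augmented base locus of a nef real divisor on a projective scheme over a field equals its null locus. We remove the nefness hypothesis, over any field, when the singular locus has dimension at most two. This includes all smooth varieties and all schemes of dimension at most three. We also bound the rate at which restricted volumes vanish along components of the augmented base locus. As a consequence, moving Seshadri constants on smooth varieties are continuous in every characteristic.

## 1. Introduction

Let $X$ be a projective scheme over a field $k$, and $D$ an $\mathbb R$-Cartier divisor. Write $\mathbf B$ for the stable base locus. With $L$ running over $\mathbb Q$-Cartier divisors, put
$$\mathbf B_+(D)=\bigcap_{D-L\text{ ample}}\mathbf B(L),\qquad \mathbf B_-(D)=\bigcup_{L-D\text{ ample}}\mathbf B(L).$$
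By Noetherianity, $\mathbf B_+(D)=\mathbf B(L)$ whenever $D-L$ is ample and small enough.

Let $V\subseteq X$ be a subvariety of dimension $d>0$. For a Cartier divisor $L$, let $(L^{[d]}\cdot V)$ be the top self-intersection of the pull-back of $\mathcal O(1)$ to the graph of $V\dashrightarrow \mathbb PH^0(X,L)$. Set it equal to $0$ if $V\subseteq \operatorname{Bs}|L|$. For $\mathbb Q$-Cartier $L$, define
$$\|L^d\cdot V\|=\sup_m \frac{((mL)^{[d]}\cdot V)}{m^d},\qquad \operatorname{vol}^+_{X|V}(D)=\inf_{L-D\text{ ample}}\|L^d\cdot V\|.$$
The quotients in the supremum are non-decreasing along divisibility. The function $\operatorname{vol}^+_{X|V}$ is a numerical invariant, is homogeneous of degree $d$, and does not decrease when an ample class is added. **For nef $D$ it equals $D^d\cdot V$.**

For varieties over an algebraically closed field, $\|L^d\cdot V\|$ is the usual restricted volume when $V\not\subseteq\mathbf B_+(L)$ ([ELMNP, Theorem 2.13], [LM, Remark 3.6]). Thus $\operatorname{vol}^+_{X|V}(D)$ is the limit of the restricted volumes of small ample perturbations of $D$. We do not use this comparison in the proofs.

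The general form of Nakamaye's theorem is the equality
$$\mathbf B_+(D)=\bigcup_{\operatorname{vol}^+_{X|V}(D)=0}V. \tag{N}$$

### Previous results

**Nef divisors.** Nakamaye [Nak] proved (N) for nef $\mathbb Q$-divisors on smooth varieties in characteristic zero. Cascini, McKernan and Mustață [CMM] proved it for nef line bundles in positive characteristic. Birkar [Bir] proved it for all nef real divisors on projective schemes over a field. Stigant [Sti] and Ushiro [Ush] gave versions for nef line bundles over more general bases, and Collins and Tosatti [CT] proved the Kähler analogue.

**Arbitrary divisors.** Ein, Lazarsfeld, Mustață, Nakamaye and Popa [ELMNP, Theorem 5.7] proved (N) on smooth complex varieties. On normal varieties in any characteristic, Boucksom, Cacciola and Lopez [BCL] proved that the *unperturbed* restricted volume of a line bundle vanishes on components of $\mathbf B_+$. Lopez [Lop] gave a version for real divisors. As [BCL] emphasizes, the limit statement is much stronger.

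Murayama [Mur24] notes that the resulting continuity of moving Seshadri constants was not known even for smooth varieties in positive characteristic.

### New results

Let $\Sigma\subseteq X$ be the image of the singular locus of $(X_{\bar k})_{\rm red}$.

**Theorem A.** *Let $X$ be a projective scheme over any field, $D$ any $\mathbb R$-Cartier divisor, and $A$ an ample divisor. Let $V$ be an irreducible component of $\mathbf B_+(D)$, of dimension $d$. Then $d\ge1$, and there are $C,\alpha>0$ such that the following hold for all small $\varepsilon>0$.*

1. *If $V\not\subseteq\Sigma$, then $\operatorname{vol}^+_{X|V}(D+\varepsilon A)\le C\varepsilon^\alpha$.*
2. *If $V$ is an irreducible component of $\Sigma$, then $\operatorname{vol}^+_{X|V}(D+\varepsilon A)\le C|\log\varepsilon|^{-1/d}$.*
3. *If $d=1$, or if $V\cap\mathbf B_-(D)=\emptyset$, then $\operatorname{vol}^+_{X|V}(D+\varepsilon A)\le C\varepsilon$.*

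*In each case, $\operatorname{vol}^+_{X|V}(D')\to0=\operatorname{vol}^+_{X|V}(D)$ as $D'\to D$.*

**Corollary B.** *The equality* (N) *holds if $D$ is nef, and it holds for every $D$ if $\dim\Sigma\le2$. In particular it holds for every $D$ on smooth varieties, on geometrically normal fourfolds, and on all projective schemes of dimension at most three. For arbitrary $X$ and $D$, its two sides agree outside $\Sigma$.*

**Corollary C.** *Let $X$ be a normal projective variety over an algebraically closed field. Let $x$ be a closed point near which the singular locus is empty or has dimension at most two. Then the moving Seshadri constant $D\mapsto\epsilon(\|D\|;x)$ is continuous on all of $N^1(X)_{\mathbb R}$.*

Corollary B contains both Birkar's equality and the theorem of [ELMNP], and the proof uses neither. The new content is the non-nef case in positive characteristic and on singular schemes, together with the rates of vanishing. To my knowledge, the bound in (1) for components of arbitrary codimension is new even over $\mathbb C$.

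One case is not treated: $d\ge2$, $V$ meets $\mathbf B_-(D)$, and $V$ is strictly contained in a component of $\Sigma$. I do not claim that the rates in (1) and (2) are optimal.

### Method and credits

Suppose the restricted volume of $D+\varepsilon A$ is too large. We differentiate sections to control their base ideal on the boundary of a non-Archimedean tube around $V$. We then glue in a section coming from $V$, and conclude that $V\not\subseteq\mathbf B_+(D)$.

Differentiating sections goes back to [EKL] and is used in [ELMNP]. Our use of it is modelled on the Kiselman–Demailly attenuation of singularities [Dem]. The gluing is an algebraic analogue of that in [CT], and the valuative language follows [BJ]. Lemma 3 is a weak form of the Diskant inequality of [BFJ], used in the manner of [DDL].

## 2. Reductions and notation

Fix $V$ as in Theorem A, with generic point $\eta$.

### Reductions

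The loci $\mathbf B$ and $\mathbf B_\pm$ commute with field extension. If $[V_{\bar k}]=\sum n_i[V_i]$, then $(L^{[d]}\cdot V)=\sum n_i(L_{\bar k}^{[d]}\cdot V_i)$. Each $V_i$ inherits the hypotheses, so we may assume $k=\bar k$.

Let $X_0$ be the reduced union of the components of $X$ containing $V$. We claim that $\mathbf B_+(D)$ and $\mathbf B_+(D|_{X_0})$ agree away from the other components.

Take a point outside those components and outside $\mathbf B_+(D|_{X_0})$. For some $L$ with $D-L$ ample, a multiple of $L|_{X_0}$ has a section $s$ not vanishing at that point. Multiply a high power of $s$ by a suitable section of an ample bundle, changing $L$ slightly. We may then assume that $\{s\ne0\}$ is affine and misses the other components. A power of $s$ now extends by zero to $X_{\rm red}$.

Across a square-zero thickening with ideal $\mathcal N$, the obstruction to lifting $s^j$ is $js^{j-1}$ times the obstruction to lifting $s$. It vanishes for large $j$, because $H^1(\{s\neq0\},\mathcal N)=0$. Hence a power of $s$ lifts to $X$, proving the claim.

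Passing to $X_0$ can only increase $\operatorname{vol}^+$ and shrink $\mathbf B_-$. So we assume that **$X$ is reduced and all its components contain $V$**.

Changing $A$ or rescaling $D$ only changes the constants. We may therefore assume that $X\subseteq\mathbb P^N$, that $A$ is the hyperplane class, and that
$$D=A-H,\qquad H=\sum c_iH_i .$$
Here $c_i>0$, and the $H_i$ are ample effective Cartier divisors not containing $V$.

A *form* is a homogeneous polynomial in $T_0,\dots,T_N$. A *$V$-unit* is a form not vanishing identically on $V$. Hats denote affine cones.

### Test points and model functions

Let $K\supseteq k$ be an algebraically closed field, complete for a surjective valuation $v:K^\times\to\mathbb R$ that is trivial on $k$. We allow all such $K$ and enlarge them freely. Write $K^\circ$ for the valuation ring. For a vector, put $v(x)=\min v(x_i)$.

A *test point* is a point $x\in\hat X(K)$ with $v(x)=0$ at which no $V$-unit vanishes. It is a *test point of $V$* if it also lies in $\hat V(K)$. Inequalities between functions are understood at all test points. "On $V$" means at all test points of $V$.

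For a homogeneous rational function $f$ regular at $\eta$, write $[f](x)=v(f(x))$. For a finite set $\mathfrak a$ of forms, write $[\mathfrak a]=\min_{f\in\mathfrak a}[f]$.

A *model* is a blow-up $X'\to X$ of an ideal that is trivial at $\eta$. Compositions of such blow-ups are again models. Every test point has a centre on $X'$, and every point of $X'$ is such a centre.

Let $F$ be a $\mathbb Q$-Cartier divisor on a model, trivial near $\eta$. Evaluating $v$ on its local equations gives a function on test points, again denoted $F$. We call it a *model function*. Model functions are stable under rational linear combinations, minima and maxima. We regard $H$ as a function in the same way, and we omit pull-backs from the notation.

The same definitions apply to $V$, whose models we take to be normal. A nonnegative model function on $V$ is then an effective divisor.

For rational $e>0$, let $\mathcal F(e)$ be the set of functions $\frac1m[\mathfrak a]$, where the forms in $\mathfrak a$ have degree at most $me$. By taking powers and multiplying by all monomials of suitable degrees, we can make all degrees equal to $me$. For rational $t>0$,
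$$\mathcal F(e)+t\,\mathcal F(e')\subseteq\mathcal F(e+te').$$
We say that $\varphi=\frac1m[\mathfrak a]$ is *finite on $V$* if $\mathfrak a$ contains a $V$-unit. In that case $\varphi$ is a model function, and $eA-\varphi$ is nef, both on $X$ and on $V$.

### Fixed data

Choose $H'=\sum c_i'H_i$, with rational $c'_i>c_i$, such that $\mathbf B(A-H')=\mathbf B_+(D)$. Fix a rational $\delta\in(0,1)$ with $H'\ge(1+\delta)H$.

For divisible $m_0$, a basis of sections of $m_0(A-H')$ gives a set $\mathfrak b$ of forms of degree $m_0$. Their common zero set on $X$ is
$$W=\mathbf B_+(D)\cup\operatorname{Supp}H,$$
and $V$ is a component of $W$. Put
$$\mu=\tfrac1{m_0}[\mathfrak b]\in\mathcal F(1),\qquad\text{so that}\qquad \mu\ge(1+\delta)H.$$

Let $\zeta$ be the minimum of $[f]$ over forms $f$ generating the ideal of $V$. Thus $\zeta(x)>0$ exactly when the centre of $x$ lies on $V$.

Fix a $V$-unit $h$ of positive degree that vanishes on each subscheme $H_i$ and on the components of $W$ other than $V$. Later we will require $h$ to be divisible by finitely many further fixed $V$-units. Put $\beta=[h]$. The Nullstellensatz gives an integer $C_1$ with
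$$\mu\le C_1(\zeta+\beta),\qquad 2H\le C_1\beta. \tag{2.1}$$
Since $H_i\le\beta$, we also have
$$v(x-x')>\beta(x)\ \Longrightarrow\ \beta(x')=\beta(x)\ \text{ and }\ H_i(x')=H_i(x)\text{ for all }i. \tag{2.2}$$

Below, $C$ denotes constants depending only on the fixed data. They never depend on $\varepsilon$, on the linear systems chosen, or on test points.

## 3. Three lemmas

**Lemma 1.** *Let $F$ be a model function and let $0<e<e'$, with $e$ rational. If $F\ge e'H$ and $eA-F$ is nef, then $\eta\notin\mathbf B_+(D)$.*

*Proof.* Rescale so that $e=1$. Choose $H^*=\sum c_i^*H_i$ with rational $c_i<c_i^*<e'c_i$. The model carries an effective $\mathbb Q$-Cartier divisor $E$ missing $\eta$ such that $A-E$ is ample. Replace $F$ by $(1-\theta)F+\theta E$ for small rational $\theta>0$. Then $A-F$ is ample and $F\ge H^*$.

For divisible $m$, take a section of $m(A-F)$ not vanishing at $\eta$. View it as a rational section $s$ of $\mathcal L=\mathcal O_X(m(A-H^*))$. It is regular and invertible at $\eta$, and it has no poles on the normalization $\tilde X$.

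The $\mathcal O_X$-submodule $\sum_{j\ge0}s^j\mathcal L^{-j}\subseteq\mathcal O_{\tilde X}$ is coherent and equals $\mathcal O_X$ at $\eta$. So there is a $V$-unit $g$ such that $gs^j$ is regular on $X$ for all $j$. Hence $\eta\notin\mathbf B(L_j)$, where $L_j=A-H^*+\frac{\deg g}{jm}A$. For large $j$, the divisor $D-L_j$ is ample. ∎

The same use of the conductor gives the following fact.

**(3.1)** *If $\psi\ge0$ is a model function on $V$ and $eA-\psi$ is big on $V$, then there are $m>0$ and a $V$-unit $g$ with $\deg g\le me$ and $[g]\ge m\psi$ on $V$.*

Indeed, take a nonzero section of a multiple of $(e-\theta)A-\psi$ for small rational $\theta>0$. Multiply a high power of it by a fixed form in the conductor of $V$.

**Lemma 2 (gluing).** *Let $0<e<e'$, and let $\phi\in\mathcal F(e)$ satisfy $\phi\ge e'H$. Let $\chi=\frac1m[\xi]$, where $\xi$ is a quotient of $V$-units and has degree $me$. Suppose there is a model function $R$ such that*
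$$\chi\ge\phi\ \text{ wherever }\zeta=R,\qquad \chi\ge e'H\ \text{ wherever }\zeta>R.$$
*Then $\eta\notin\mathbf B_+(D)$.*

*Proof.* After taking powers, $\phi=\frac1m[\mathfrak c]$ with $\mathfrak c$ a set of forms of degree $me$. Choose a model $X'$ and an integer $r>0$ such that $rR$ is Cartier and the following two sheaves are invertible:

- the sheaf $\mathcal L$ of rational sections of $\mathcal O(me)$ generated by $\mathfrak c$ and $\xi$;
- the fractional ideal $\mathcal I=I_V^r\mathcal O_{X'}+\mathcal O(-rR)$.

This is possible because both are already invertible at $\eta$.

Let $Z_+$ and $Z_-$ be the zero loci of $I_V^r\mathcal I^{-1}$ and $\mathcal O(-rR)\mathcal I^{-1}$. They are disjoint, and $\eta\in Z_+$. Let $Z$ be the common zero scheme of $\mathfrak c$, viewed as sections of $\mathcal L$. A test point is centred on $Z_+$, $Z_-$ or $Z$ exactly when $\zeta>R$, $\zeta<R$ or $\chi<\phi$, respectively. The first hypothesis therefore gives $Z\subseteq Z_+\sqcup Z_-$ as sets.

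Blow up the open and closed part of $Z$ supported on $Z_-$, and subtract the exceptional divisor from $\mathcal L$. The result is a line bundle $\mathcal L'=\mathcal O(m(eA-F))$ on a model. Here $F=\min(\phi,\chi)$ where $\zeta>R$, and $F=\phi$ elsewhere. Thus $F\ge e'H$.

The global sections $\mathfrak c$ generate $\mathcal L'$ outside $Z\cap Z_+$, and $\xi$ trivializes $\mathcal L'$ near $Z\cap Z_+$. So $\mathcal L'$ has nonnegative degree on every curve. Apply Lemma 1. ∎

**Lemma 3.** *Let $P,Q$ be nef $\mathbb Q$-divisors on a projective variety of dimension $d\ge1$, with $Q-P$ pseudoeffective. If $0<s<1$ and $P-sQ$ is not big, then*
$$P^d\le\bigl(1-(1-s)^d\bigr)Q^d.$$

*Proof.* We may increase $s$ slightly and add a small ample divisor to $Q$. After rescaling, we may then assume that $s$ is rational, $Q$ is very ample, and $Q-P$ is linearly equivalent to an effective Cartier divisor. This divisor restricts to an effective Cartier divisor on a general $S\in|Q|$. Restricting successively to $S$ gives, for divisible $m$,
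$$h^0(mP)\le h^0(mP-smQ)+\sum_{0\le j<sm}h^0\bigl(S,(m-j)Q\bigr).$$
Divide by $m^d/d!$ and let $m\to\infty$. ∎

## 4. The initial linear system and the easy cases

**Proof that $d\ge1$.** This is well known, and it also follows from Lemma 2. Suppose $V$ is a point. Take $\phi=\mu$, $\chi=\beta/\deg h$ and $R=\beta$. If $\zeta>0$, then $\beta=H=0$. Hence $\zeta=R$ forces $\zeta=\beta=0$, and then $\mu=0$ by (2.1). Lemma 2 gives a contradiction.

**The linear system.** By monotonicity, it suffices to treat small rational $\varepsilon$. Put
$$\operatorname{vol}_\varepsilon=\operatorname{vol}^+_{X|V}(D+\varepsilon A),\qquad e_0=1+2\varepsilon,$$
and assume $\operatorname{vol}_\varepsilon>0$. Choose $H''=\sum c_i''H_i$, with rational $c''_i\ge c_i$, so close to $H$ that $L=e_0A-H''$ exceeds $D+\varepsilon A$ by an ample class. Then
$$\|L^d\cdot V\|\ge\operatorname{vol}_\varepsilon,\qquad \mathbf B(L)\subseteq\mathbf B_-(D)\subseteq W.$$

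For sufficiently divisible $m$, take $d+1$ general sections of $mL$. They generate the moving part of the restricted linear system on a model of $V$. Multiplying them by the equation of $mH''$ gives a set $\mathfrak a$ of $d+1$ $V$-units of degree $me_0$. Put $\varphi=\frac1m[\mathfrak a]$ and $P=(e_0A-\varphi)|_V$. Then
$$\varphi\in\mathcal F(e_0),\qquad\varphi\ge H,\qquad P\text{ is nef},\qquad P^d\ge\tfrac12\operatorname{vol}_\varepsilon. \tag{4.1}$$
We may also require that no member of $\mathfrak a$ vanishes at any of finitely many prescribed scheme points of $X\setminus W$.

Lemma 3, with $Q=2A$, shows that for $s>0$,
$$P-sA\text{ not big}\ \Longrightarrow\ \operatorname{vol}_\varepsilon\le Cs. \tag{4.2}$$

**The case $X=V$.** By (3.1) and Lemma 1, the divisor $P-3\varepsilon A=(1-\varepsilon)A-\varphi$ is not big. Hence $\operatorname{vol}_\varepsilon\le C\varepsilon$.

From now on assume $X\ne V$. Then $W$ contains no component of $X$.

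**Proof of (3) when $d=1$.** Blow up the ideal $(\mathfrak b,h^{r})$, where $r=m_0C_1$, and put $F=\min(\mu,C_1\beta)$. Then $F\ge(1+\delta)H$.

The forms $\mathfrak b$ give sections of $m_0(A-F)$. Locally over $X$, their common zero scheme lies in the chart $\mathcal O_X[\mathfrak b/h^r]$ and is defined there by $\mathfrak b/h^r$. It therefore embeds in $X$. A test point centred on it has $\mu>C_1\beta$, hence $\zeta>0$ by (2.1). So its image is supported on $V$.

Consequently, on this model and on every higher one, $A-F$ has nonnegative degree on all curves except possibly the strict transform of $V$. On that curve its degree is at least $-b$, for a fixed integer $b>0$.

With $t=(\deg P)/b$, the divisor $(e_0+t)A-(\varphi+tF)$ is therefore nef. Lemma 1 forces $e_0+t\ge1+(1+\delta)t$. So $t\le2\varepsilon/\delta$, and $\operatorname{vol}_\varepsilon\le C\varepsilon$. ∎

## 5. Gluing along a tube

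Since $\hat V$ is generically smooth, after renumbering the coordinates there are forms $z=(z_{d+1},\dots,z_N)$ of equal degree, vanishing on $V$, such that $\Delta=\det(\partial z/\partial T')$ is a $V$-unit. Here $T'=(T_{d+1},\dots,T_N)$. We require that $\Delta$ divides $h$, and that $h$ vanishes on the components of $\{z=0\}$ other than $V$.

Let $\Theta$ be Newton's map. It fixes $T_0,\dots,T_d$ and sends $T'$ to $T'-(\partial z/\partial T')^{-1}z$. It is homogeneous of degree one, and it is the identity on an open subset of $\hat V$.

For $c\ge4$, call a test point $x$ *$c$-close* if $\zeta(x)>0$ and $\zeta(x)\ge c\beta(x)$. For such a point, each Newton step at least doubles the positive quantity $v(z)-2v(\Delta)$, as in the proof of Hensel's lemma. The iterates $\Theta^nx$ are integral and converge to a point $y\in\hat V(K)$, with
$$v(\Theta^nx-y)\ge2^{n-1}\zeta(x)\qquad(n\ge0). \tag{5.1}$$
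The points $x$ and $y$ have the same first $d+1$ coordinates, and no nonzero form in these coordinates vanishes at $x$. So $y$ is a test point of $V$. By (2.2), each of $\beta$ and the $H_i$ takes the same value at $x$ and at $y$. **Whenever $x$ is close, $y$ denotes this limit.**

**Proposition 4.** *For each integer $c\ge4$ there is a constant $C_*$ with the following property. Suppose we are given:*

- *a rational $t\in(0,1]$, and a function $\phi_0\in\mathcal F(1+\delta t/2)$ that is finite on $V$ and satisfies $\phi_0\ge H$;*
- *a model function $\psi\ge H$ on $V$;*
- *a function $G=\frac1r([\mathfrak a_1]-[\mathfrak a_2])$ that is nonnegative on $V$, where $\mathfrak a_1,\mathfrak a_2$ are finite sets of $V$-units.*

*Assume that*
$$\phi_0(x)\le\psi(y)+ct\,\zeta(x)\quad\text{for every $c$-close $x$ with }\ cG(y)\le t\zeta(x)<\infty. \tag{$*$}$$
*Then $A-\psi-C_*(G+tA)$ is not big on $V$.*

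*Proof.* Put $C_2=2c(c+C_1)+C_1$ and $C_*=C_2(\deg h+1)$. Suppose the divisor is big. We will contradict $\eta\in\mathbf B_+(D)$ by applying Lemma 2 with
$$\phi=\phi_0+t\mu,\qquad e=1+t+\delta t/2,\qquad e'=1+t+\delta t.$$
Note that $\phi\in\mathcal F(e)$ and $\phi\ge e'H$.

*Construction of $\chi$ and $R$.* By (3.1), there are $m_1>0$ and a $V$-unit $g$ with $\deg g\le m_1(1-C_*t)$ and $[g]\ge m_1(\psi+C_*G)$ on $V$. Let $q$ be the product of $g$, $h$, and all members of $\mathfrak a_1$ and $\mathfrak a_2$. Put $\gamma=[q]/\deg q$ and
$$\chi_0=\tfrac1{m_1}[g]+C_2t(\beta+\gamma)+b\beta.$$
We have $\deg g/m_1+C_2t(\deg h+1)\le1$. So we can choose the rational number $b\ge0$ such that $\chi_0=\frac1{m_2}[\xi_0]$, where $\xi_0$ is a product of powers of $g,h,q$ and has degree $m_2e$.

Choose $n$ with $2^{n-1}>\deg q$. A superscript $\sharp$ means that every form $f$ in an expression is replaced by $f\circ\Theta^n$. If $f$ is a $V$-unit, then $f\circ\Theta^n$ is a quotient of $V$-units and has the same degree as $f$. Writing $F_+=\max(F,0)$, define
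$$\chi=\chi_0^\sharp,\qquad R=c\beta+(\gamma^\sharp)_++\frac ct(G^\sharp)_++\frac1{2c}(\phi_0-\chi)_+ .$$

*Points with $\zeta=R=0$.* Here $\beta=0$, so $\mu=0$. Also $\phi_0\le\chi$. Hence $\phi\le\chi$.

*Points with $\zeta\ge R$ and $\zeta>0$.* Such a point $x$ is $c$-close. We claim that $v(f(\Theta^nx))=v(f(y))$ for every factor $f$ of $q$. If $\zeta(x)=\infty$, then $x=y$ and this is clear. Otherwise it follows from (5.1), because
$$v(f(\Theta^nx))\le v(q(\Theta^nx))\le\zeta(x)\deg q<2^{n-1}\zeta(x).$$
Thus $\gamma^\sharp(x)=\gamma(y)$, $G^\sharp(x)=G(y)$ and $\chi(x)=\chi_0(y)$. In particular,
$$\chi(x)\ge\psi(y)+C_2\bigl(G+t\beta+t\gamma\bigr)(y). \tag{5.2}$$
By (2.1), this gives $\chi(x)\ge(1+2t)H(x)\ge e'H(x)$.

*Points with $\zeta=R>0$.* The previous paragraph applies. Moreover $t\zeta(x)\ge cG(y)$, so $(*)$ applies too. Together with (5.2), it shows that the last term of $R(x)$ is at most $\zeta(x)/2$. Hence
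$$t\zeta(x)\le2c\,(G+t\beta+t\gamma)(y).$$
Using $(*)$, (2.1) and (5.2), we obtain
$$\phi(x)\le\psi(y)+(c+C_1)t\zeta(x)+C_1t\beta(x)\le\chi(x).$$
All hypotheses of Lemma 2 hold, which is the desired contradiction. ∎

**Proof of (3) when $V\cap\mathbf B_-(D)=\emptyset$.** The sections of $mL$ chosen in §4 have no common zero on $V$. So $\varphi=H''$ wherever $\zeta>0$, and $\varphi(x)=\varphi(y)$ for every $4$-close $x$.

Apply Proposition 4 with $\phi_0=\varphi$, $\psi=\varphi|_V$, $G=0$ and $t=4\varepsilon/\delta$. It shows that $P-C\varepsilon A$ is not big. Now use (4.2). ∎

## 6. Derivatives, and the proof of (1)

### Balls

Let $f=\sum f_jw^j\neq0$ be a power series converging on the ball $\mathbb B=\{v(w)\ge\rho\}$. We call $\rho$ the *level* of the ball. Put
$$v_{\mathbb B}(f)=\min_j\bigl(v(f_j)+|j|\rho\bigr),$$
and let $\operatorname{wd}_{\mathbb B}(f)$ be the largest $|j|$ attaining this minimum. These are the Gauss valuation of $f$ and the degree of its rescaled reduction. Both are additive on products and independent of the choice of centre.

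We have $v_{\mathbb B}(f)\le v(f(w))$ for all $w\in\mathbb B$. Over a larger field there is a *Gauss point* $w\in\mathbb B$, at which equality holds for all $f$ defined over the original field.

If $\mathbb B'\subseteq\mathbb B$ have levels $\rho'\ge\rho\ge0$, then expanding at a common centre gives
$$\operatorname{wd}_{\mathbb B'}(f)\le\operatorname{wd}_{\mathbb B}(f),\qquad v_{\mathbb B'}(f)\le v_{\mathbb B}(f)+\rho'\operatorname{wd}_{\mathbb B}(f). \tag{6.1}$$

### Taylor expansions

Let $Y$ be a closed subvariety of an affine space with coordinates $(p,u)$. Let $S=k[Y]$, and suppose that the projection $p$ is étale on $\{J\ne0\}$, where $0\neq J\in S$. The substitution $p\mapsto p+w$ extends uniquely to a ring homomorphism
$$S_J\to S_J[[w]],\qquad f\mapsto\sum_j(\partial^jf)\,w^j,$$
with $\partial^0=\mathrm{id}$. The $\partial^j$ are the Hasse derivatives, and they exist in every characteristic. The next lemma is a form of Eisenstein's theorem.

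**Lemma 5.** *After replacing $J$ by a power, $J^{|j|}\partial^jS\subseteq S$ for all $j$, and the following holds. Let $x\in Y(K^\circ)$ and $\rho>2v(J(x))$. Then Taylor expansion at $x$ defines an analytic map $\iota:\{v(w)\ge\rho\}\to\{J\neq 0\}\subseteq Y$ with*
$$p(\iota(w))=p(x)+w,\qquad v(\iota(w)-x)\ge\rho-v(J(x)).$$
*Its image contains every $x'\in Y(K)$ with $v(x'-x)\ge\rho$.*

*Proof.* Let $\mathbf f$ be a vector of generators of the ideal of $Y$. By étaleness, there are a power $J_0$ of $J$ and a matrix $M$ over $S$ with $M\,\partial\mathbf f/\partial u=J_0\cdot\mathrm{Id}$.

Write the Taylor series of $u$ as $u+U$. In the equation $\mathbf f(p+w,u+U)=0$, substitute $w=J_0^2w'$ and $U=J_0U'$. Multiply by $M$ and divide by $J_0^2$. The result is
$$U'=-M(\partial\mathbf f/\partial p)\,w'+\bigl(\text{terms of degree}\ge2\text{ in }w',U'\text{ with coefficients in }S\bigr).$$
By induction on the degree, the coefficients of $U'$ lie in $S$. Replace $J$ by $J_0^2$. This gives the first assertion, and hence the convergence and the estimate for $\iota$.

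For the last assertion, let $x''=\iota(p(x')-p(x))$ and $r=v(x''-x')$. Then $r>v(J(x))=v(J(x'))$. Expand $\mathbf f(x'')=0$ at $x'$ and multiply by $M(x')$. This gives $v(J(x'))+r\ge2r$, so $r=\infty$. ∎

A *chart* consists of:

- a component $X_l$ of $X$, say of dimension $n$;
- a linear projection $p:\mathbb A^{N+1}\to\mathbb A^{n+1}$ that is finite on $\hat X_l$;
- a form $J$ that vanishes on the other components but not on $X_l$, such that $p$ is étale on $\hat X\cap\{J\ne0\}$.

We take $J$ as in Lemma 5. For $\sigma\in\mathfrak a$, put $\sigma^{(0)}=\sigma$. For $j\ne0$, put
$$\sigma^{(j)}=(Jh)^{|j|}\cdot J^{|j|}\partial^j\sigma,$$
where the second factor is lifted to a form. This form vanishes on the other components. We claim that, for a fixed integer $C_3\ge 1$,
$$\deg\sigma^{(j)}\le me_0+C_3|j|,\qquad[\sigma^{(j)}]\ge mH. \tag{6.2}$$

The degree bound is clear, as is the second inequality if $j=0$ or $J(x)=0$. Otherwise take $\rho>[J^2h](x)$, and let $x'$ be the image under $\iota$ of a Gauss point. It is a test point with $v(x'-x)>\beta(x)$. By (2.2),
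$$v(\partial^j\sigma(x))+|j|\rho\ge v(\sigma(x'))\ge mH(x')=mH(x).$$
Letting $\rho$ decrease to $[J^2h](x)$ proves (6.2).

Given finitely many fixed charts and a rational $\lambda\ge\varepsilon$, define
$$\phi_0=\frac1m\min_{\text{charts},\ \sigma\in\mathfrak a,\ |j|\le\lambda m}[\sigma^{(j)}],\qquad t=\frac{2(2+C_3)}{\delta}\lambda. \tag{6.3}$$
Then $\phi_0\in\mathcal F(1+\delta t/2)$ is finite on $V$, and $\phi_0\ge H$. Fix a rational $\lambda_0\in(0,1)$ such that $t\le1$ for $\lambda\le\lambda_0$.

### Convexification

Consider a family of forms $f_i$ with integer weights $n_i\ge0$. Assume there are finitely many of each weight, that one of weight $0$ is a $V$-unit, and that $\deg f_i\le me+bn_i$ for rational $e>0$ and $b\ge0$.

Take the $V$-units of weight at most $m$ in the family, and add the constant form $1$ with weight $m$. Using this finite list, define on $V$, for rational $s\ge0$,
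$$\omega_s=\min\Bigl\{\tfrac1m\sum\theta_i[f_i]\ :\ \theta_i\ge0,\ \sum\theta_i=1,\ \sum\theta_in_i\le sm\Bigr\}.$$
The minimum is attained at a vertex of a rational polytope, so $\omega_s\in\mathcal F(e+bs)$. At each test point of $V$, the function $s\mapsto\omega_s$ is convex and non-increasing, and it vanishes for $s\ge1$. Put
$$G_\lambda=\omega_{\lambda/2}-\omega_\lambda\ge0.$$

**Lemma 6.** *Let $y$ be a test point of $V$, let $0<\lambda<1$, and let $\rho>2G_\lambda(y)/\lambda$. Then the minimum of $[f_i](y)+n_i\rho$ over the original family is at most $m(\omega_\lambda(y)+\lambda\rho)$. It is attained only at indices with $n_i\le\lambda m$.*

*Proof.* By averaging, some member of the finite list satisfies the stated bound. Now consider any member of the family, or the added constant, with $s=n_i/m>\lambda$. Convexity gives
$$\tfrac1m[f_i](y)+s\rho\ \ge\ \omega_s(y)+s\rho\ \ge\ \omega_\lambda(y)-(s-\lambda)\frac{2G_\lambda(y)}\lambda+s\rho\ >\ \omega_\lambda(y)+\lambda\rho .$$
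Both assertions follow. ∎

### Proof of Theorem A(1)

Here $X$ is smooth at $\eta$, hence irreducible. Fix one chart in which $J$ is a $V$-unit, and require $J\mid h$. Form $\omega_s$ from the family of all $\sigma^{(j)}$, with $\sigma\in\mathfrak a$ and weights $|j|$. Let $\varepsilon\le\lambda\le\lambda_0$, and take $\phi_0$ and $t$ from (6.3).

Let $x$ be $12$-close, and suppose that $\zeta=\zeta(x)$ is finite and $\lambda\zeta\ge16G_\lambda(y)$. Put
$$\rho=\zeta/2,\qquad\kappa=[J^2h](x)=[J^2h](y)\le\zeta/4.$$
Then $\rho-\kappa>2G_\lambda(y)/\lambda$. Choose $(\sigma,j)$ minimizing
$$v(\partial^j\sigma(y))+|j|\rho=[\sigma^{(j)}](y)+|j|(\rho-\kappa),$$
with $|j|$ as large as possible. By Lemma 6, $|j|\le\lambda m$ and $[\sigma^{(j)}](y)\le m(\omega_\lambda(y)+\lambda\zeta)$.

By (5.1) and Lemma 5, applied at $y$, we have $x=\iota(w)$ for some $w$ with $v(w)\ge\rho$. Therefore
$$\partial^j\sigma(x)=\sum_{i\ge j}\binom ij\,\partial^i\sigma(y)\,w^{i-j}.$$
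By the choice of $j$, the term $i=j$ has strictly smaller valuation than all the others. So $[\sigma^{(j)}](x)=[\sigma^{(j)}](y)$, and
$$\phi_0(x)\le\omega_\lambda(y)+\lambda\zeta(x).$$

By (6.2), $\omega_\lambda\ge(1-\lambda)H$. Hence $\psi=\omega_\lambda+C_1\lambda\beta$ satisfies $\psi\ge H$. Since $t/\lambda$ is a fixed constant, $(*)$ holds for this $\psi$, for $G=G_\lambda$, and for a fixed $c$.

Consider the nef divisors $P_s=(e_0+C_3s)A-\omega_s$ on models of $V$. They satisfy
$$P_0=P,\qquad P_\lambda-P_{\lambda/2}=G_\lambda+\tfrac12C_3\lambda A.$$
The class of $\beta$ is $(\deg h)A$. Proposition 4 therefore gives a fixed integer $M\ge2$ such that
$$P_\lambda-M(P_\lambda-P_{\lambda/2})=M\Bigl(P_{\lambda/2}-\bigl(1-\tfrac1M\bigr)P_\lambda\Bigr)$$
is not big. By Lemma 3,
$$P_{\lambda/2}^d\le(1-M^{-d})\,P_\lambda^d\qquad(\varepsilon\le\lambda\le\lambda_0).$$

The numbers $P_s^d$ are non-decreasing in $s$, and $P_{\lambda_0}^d\le C$. Apply the last inequality to $\lambda=\lambda_0,\lambda_0/2,\dots$ as long as $\lambda\ge\varepsilon$. With (4.1), this gives
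$$\operatorname{vol}_\varepsilon\le2P^d\le C\varepsilon^\alpha,\qquad\alpha=-\log_2(1-M^{-d})>0.\qquad∎$$

## 7. Proof of (2)

When $X$ is singular along $V$, there is no Taylor expansion at $y$. We compare $x$ with $y$ by using a norm and the following lemma. Its first step is a Łojasiewicz inequality in the spirit of [JKS].

**Lemma 7.** *If $h$ is divisible by a suitable fixed $V$-unit, there is a constant $c_0\ge1$ with the following property. Let $x'$ be a test point on a component $X_l$, and let $y$ be any test point of $V$. Let $r>0$ be a real number with $2\beta(y)\le r\le v(x'-y)$. Then there is a semivaluation $\nu$ on $K[\hat X_l]$, extending $v$, such that for all $f$ and $i$,*
$$\nu(f)\le\min\{v(f(x')),\,v(f(y))\},\qquad\nu(T_i-y_i)\ge r/c_0 .$$

*Proof.* By de Jong's theorem [dJ, Theorem 4.1], there is a proper surjective morphism $\pi$ from a smooth variety onto $\hat X_l$. Cover that variety by finitely many affine open sets $Y$. Embed each $Y$ as a closed subvariety of an affine space with coordinates $u$, some of which form étale coordinates on $Y$.

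*Step 1: a polynomial measuring the distance to a fibre.* Fix $Y$. Let $k'=k(\hat V)$, and let $E$ be the fibre of $Y$ over the generic point of $\hat V$. For each reduced irreducible component $E'$ of $E$, choose a Noether normalization $k'[\ell]\subseteq k'[E']$, where $\ell$ is a tuple of polynomials in $u$.

Introduce a variable $U$ and a vector of variables $\tau$. The norm of $U-\tau\cdot u$ belongs to $k'[\ell][U,\tau]$. Over the integral closure of $k'[\ell]$ in a normal field extension, it factors as $\prod_i(U-\tau\cdot u^{(i)})$, where the $u^{(i)}$ are points of $E'$.

Substitute $U=\tau\cdot u$ and $\ell=\ell(u)$, and multiply over all components $E'$. We obtain $Q\in k'[u,\tau]$ whose coefficients with respect to $\tau$ vanish on $E_{\rm red}$. (If $E$ is empty, then $Q=1$.) Replace $Q$ by a power. There is then a nonzero $g\in k[\hat V]$ such that the coefficients of $gQ$ lie in the ideal
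$$\bigl(I_Y,\ \pi_0-T_0,\dots,\pi_N-T_N\bigr)\subseteq k[\hat V][u]. \tag{7.1}$$
We require $h$ to be divisible by a lift of a nonzero homogeneous component of $g$.

Homomorphisms to the algebraically closed field $K$ extend along integral ring extensions. So for every embedding $k'\subseteq K$ and every $q\in Y(K)$,
$$Q(q,\tau)=\prod_{i=1}^{n_Y}\tau\cdot(q-q_i)\qquad\text{for some }q_i\in E(K). \tag{7.2}$$
The number $n_Y$ is fixed. Choose $c_0\ge1$ with $c_0\ge 2n_Y$ for all $Y$ and all components $X_l$.

*Step 2: nearby lifts.* Multiplying $x'$ and $y$ by a common unit does not affect the assertion. Use a unit in a larger field whose residue is transcendental over the residue field of $K$. Then $y$ lies over the generic point of $\hat V$, and $v(g(y))\le\beta(y)\le r/2$ for each $g$ above.

By properness, $x'$ lifts to a point $q\in Y(K^\circ)$ for one of the sets $Y$. Take Gauss valuations with respect to $\tau$ in (7.2), and use (7.1):
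$$v(g(y))+\sum_iv(q-q_i)\ge v(x'-y)\ge r.$$
Hence some point $q_i$ over $y$ satisfies $v(q-q_i)\ge r/c_0$.

*Step 3: the semivaluation.* Apply Lemma 5 to $Y$ at $q$, with $J=1$ and $\rho=r/c_0$. Let $\nu(f)$ be the Gauss valuation of $f\circ\pi\circ\iota$. Both $q$ and $q_i$ lie in the image of $\iota$, which gives the first inequality. The Taylor coefficients of each $T_i\circ\pi$ are integral, so $\nu(T_i-x'_i)\ge r/c_0$. This gives the second. ∎

### Choice of charts

Assume that $V$ is a component of the singular locus. We choose finitely many charts $(X_l,p_l,J_l)$, allowing components to repeat, with two properties:

- the sets $\{J_l\ne0\}$ cover the smooth locus of $X$;
- every point of $X_l$ over $p_l(\eta)$, other than $\eta$, lies outside $W$.

General projections achieve this. A general projection is étale at any given smooth closed point, which gives the first property.

For the second, fix a closed point $x_0\in V$ lying on no other component of $W$. The join of $x_0$ and $W\cap X_l$ has dimension at most $\dim X_l$, so a general centre of projection misses it. Then $x_0$ is the only point of $W\cap X_l$ in its fibre. If $\eta'\in W\cap X_l$ lies over $p_l(\eta)$, its closure has dimension $d$ and must contain $x_0$. Hence $\eta'=\eta$.

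Require $h$ to satisfy Lemma 7 and to vanish on the other components of the singular locus. By the Nullstellensatz,
$$\min_l[J_l]\le C(\zeta+\beta). \tag{7.3}$$

Choose $\mathfrak a$ in §4 so that its members do not vanish at any point of $X_l$ over $p_l(\eta)$, for any $l$. For $\sigma\in\mathfrak a$, let $\operatorname{Nm}_l(\sigma)$ be its norm under $p_l$, viewed as a form by composing with $p_l$. It is a $V$-unit. By Cayley–Hamilton, it is divisible by $\sigma$ in $k[\hat X_l]$.

Since $\mathfrak a$ has $d+1$ members, the $V$-unit
$$a=\prod_{l,\sigma}\operatorname{Nm}_l(\sigma)$$
has degree at most $C_4m$, for a fixed integer $C_4$. Now form $\omega_s\in\mathcal F(C_4)$ and $G_\lambda$ from the Hasse derivatives of the polynomial $a$ on $\mathbb A^{N+1}$, weighted by their order.

### The estimate on the tube

Let $\varepsilon\le\lambda\le\lambda_0$, and take $\phi_0$ and $t$ from (6.3). Let $x$ be $4$-close, and suppose that $\zeta=\zeta(x)$ is finite and $\lambda\zeta\ge8c_0G_\lambda(y)$. We claim that
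$$\phi_0(x)\le\varphi(y)+C\lambda\zeta. \tag{7.4}$$

Choose $\sigma\in\mathfrak a$ with $[\sigma](y)=m\varphi(y)$. By (7.3), choose a chart with $[J_l](x)\le C\zeta$. Write $f=\operatorname{Nm}_l(\sigma)=\sigma b$ with $b\in k[\hat X_l]$, and put
$$\rho_1=\frac{\zeta}{2c_0},\qquad\rho_2=\zeta+[J_l^2h](x)\le C\zeta.$$
Let $\mathbb B_1$ be the ball of level $\rho_1$ about $p_l(y)$, and $\mathbb B_2$ the ball of level $\rho_2$ about $p_l(x)$. By (5.1), $\mathbb B_2\subseteq\mathbb B_1$.

Since $\rho_1>2G_\lambda(y)/\lambda$, Lemma 6 gives $\operatorname{wd}(a)\le\lambda m$ on the ambient ball of level $\rho_1$ about $y$. By additivity, $\operatorname{wd}_{\mathbb B_1}(f)\le\lambda m$. So (6.1) gives
$$\operatorname{wd}_{\mathbb B_2}(f)\le\lambda m,\qquad v_{\mathbb B_2}(f)\le v_{\mathbb B_1}(f)+\lambda m\rho_2. \tag{7.5}$$

Let $\iota$ be the map of Lemma 5 at $x$, with level $\rho_2$, and let $x'$ be the image of a Gauss point. Since $\sigma$ divides $f$, we have $\operatorname{wd}(\sigma\circ\iota)\le\lambda m$. Hence, for some $j$ with $|j|\le\lambda m$,
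$$m\phi_0(x)\le[\sigma^{(j)}](x)\le v(\partial^j\sigma(x))+|j|\rho_2=v(\sigma(x')). \tag{7.6}$$

We have $v(x'-y)\ge\zeta/2$. Let $\nu$ be given by Lemma 7 with $r=\zeta/2$. Expanding $f$ at $p_l(y)$ shows that $\nu(f)\ge v_{\mathbb B_1}(f)$. By (7.5),
$$v(f(x'))=v_{\mathbb B_2}(f)\le\nu(f)+\lambda m\rho_2.$$
Since $f=\sigma b$ and $\nu(b)\le v(b(x'))<\infty$, it follows that
$$v(\sigma(x'))\le\nu(\sigma)+\lambda m\rho_2\le v(\sigma(y))+\lambda m\rho_2.$$
Together with (7.6), this proves (7.4).

Thus $(*)$ holds with $\psi=\varphi|_V$, $G=G_\lambda$ and a fixed $c$. Proposition 4 gives
$$P-C(G_\lambda+\lambda A)\ \text{ is not big}\qquad(\varepsilon\le\lambda\le\lambda_0). \tag{7.7}$$

### Choice of scale

The divisors $Q_s=(C_4+1)A-\omega_s$ on models of $V$ are nef. The numbers $Q_s^d$ are non-decreasing in $s$, and they lie between $\deg V$ and $(C_4+1)^d\deg V$. By the pigeonhole principle, some $\lambda=2^i\varepsilon\in[\varepsilon,\sqrt\varepsilon]$ satisfies
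$$Q_\lambda^d-Q_{\lambda/2}^d\le C/|\log\varepsilon|.$$

Put $\theta=C'|\log\varepsilon|^{-1/d}$ with a large fixed $C'$. For small $\varepsilon$, we have $\theta<1$ and $Q_{\lambda/2}^d>(1-\theta^d)Q_\lambda^d$. By Lemma 3, the divisor
$$Q_{\lambda/2}-(1-\theta)Q_\lambda=\theta Q_\lambda-G_\lambda$$
is big. Hence so is $(C_4+1)\theta A-G_\lambda$.

By (7.7), the divisor $P-C(\theta+\sqrt\varepsilon)A$ is therefore not big. Finally, (4.2) gives $\operatorname{vol}_\varepsilon\le C|\log\varepsilon|^{-1/d}$. This proves (2).

The last assertion of Theorem A follows by monotonicity, because $D+\varepsilon A-D'$ is ample when $D'$ is close enough to $D$. ∎

## 8. Proofs of the corollaries

We return to the notation of the introduction.

**Corollary B.** Suppose $V\not\subseteq\mathbf B_+(D)$. Then there are a $\mathbb Q$-divisor $L$ and a rational $s>0$ such that $V\not\subseteq\mathbf B(L)$ and $D-L-sA$ is ample. Hence
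$$\operatorname{vol}^+_{X|V}(D)\ge s^d(A^d\cdot V)>0.$$
This gives the inclusion $\supseteq$ in (N).

Conversely, let $V$ be a component of $\mathbf B_+(D)$. We check that Theorem A applies.

- If $D$ is nef, then $\mathbf B_-(D)=\emptyset$, so part (3) applies.
- If $V\not\subseteq\Sigma$, part (1) applies.
- If $V\subseteq\Sigma$ and $\dim\Sigma\le2$, then $V$ is a curve or a component of $\Sigma$, so part (3) or (2) applies. ∎

**Corollary C.** Recall that $\epsilon(\|D\|;x)=0$ if $x\in\mathbf B_+(D)$. Otherwise it is the supremum of the Seshadri constants $\epsilon(A';x)$ over all decompositions $f^*D\equiv A'+E$. Here $f:X'\to X$ is a birational morphism of normal projective varieties that is an isomorphism over $x$, the divisor $A'$ is an ample $\mathbb Q$-divisor, and $E$ is effective and misses $x$.

The function is concave, hence continuous, on the open convex cone where $x\notin\mathbf B_+(D)$ [Mur19, Proposition 7.1.2]. So suppose $x\in\mathbf B_+(D)$, and choose a component $V$ of $\mathbf B_+(D)$ through $x$. As above, Theorem A applies to $V$. It suffices to prove, for every $D'$, that
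$$\epsilon(\|D'\|;x)^d\le\operatorname{vol}^+_{X|V}(D').$$

Take a decomposition $f^*D'\equiv A'+E$, and let $V'$ be the strict transform of $V$. The standard bound for Seshadri constants [Laz, Proposition 5.1.9] gives $\epsilon(A';x)^d\le A'^d\cdot V'$.

Let $L$ be a $\mathbb Q$-divisor with $L-D'$ ample. Then $f^*L-E$ is numerically $A'$ plus a nef class. Approximate $E$ by effective $\mathbb Q$-Cartier divisors $E'$ missing $x$, so that $f^*L-E'$ is ample. By normality, sections of its multiples give sections of multiples of $L$ on $X$. Hence
$$\|L^d\cdot V\|\ge(f^*L-E')^d\cdot V'.$$
Letting $E'\to E$ gives $\|L^d\cdot V\|\ge A'^d\cdot V'$. Take the infimum over $L$ and the supremum over decompositions. ∎
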